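\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\F}{\mathscr F}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Cub}{\mathcal Q}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\m}{\mathbf m}
\newcommand{\uu}{\mathrm u}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fhom}{f_{\mathrm{hom}}}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2.}}
\DeclareMathOperator{\dist}{dist}
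\DeclareMathOperator{\diam}{diam}

\title[A direct proof for phase-transition functionals]
{A direct proof of $\Gamma$-convergence for heterogeneous phase-transition functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marziani proved that functionals of the form
\[
\F_k(u)=\frac1{\e_k}\int_A f_k(x,u,\e_k\nabla u)\dd x,
\]
with Borel integrands of Modica--Mortola growth, $\Gamma$-converge along a
subsequence to a surface integral whose density is given by a cell formula. We give
a short proof of the full statement which needs neither the localisation method nor
an integral-representation theorem. Its main ingredient is a way of joining two phase
fields by maxima and minima, at a cost proportional to their $L^1$-distance. The same
estimate also shortens the proof of the corresponding stochastic homogenisation
theorem.
\end{abstract}

\maketitle

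\section{Introduction}

In the theory of Cahn and Hilliard \cite{CH} two phases are separated by a layer of
small thickness $\e_k$. The model energy of a phase field $u\colon A\to[0,1]$ is
\[
\int_A\Big(\frac{W(u)}{\e_k}+\e_k^{p-1}|\nabla u|^p\Big)\dd x,
\]
where $W\ge0$ vanishes only at $0$ and $1$. Since the work of Modica and Mortola
\cite{MoMo,Mo} it is known that such energies $\Gamma$-converge to a multiple of the
area of the interface. Periodic media were treated in \cite{ABC,CFHP} and random
media in \cite{Morfe}; see \cite{MW} for heterogeneities at a scale finer than $\e_k$,
and \cite{BMZ} for functionals of Ambrosio--Tortorelli type.

A general result in this direction is due to Marziani \cite[Theorem 3.1]{Mar}. It
concerns the functionals
\[
\F_k(u,A)=\frac1{\e_k}\int_A f_k(x,u,\e_k\nabla u)\dd x,
\]
where the $f_k$ are only assumed to be Borel and comparable to $W(u)+|\xi|^p$. It
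states that a subsequence $\Gamma$-converges to
$\int_{S_u\cap A}f_\infty(x,\nu_u)\dd\Hn$, and that $f_\infty$ is obtained at every
point from minimisation problems on small cubes.

The proof in \cite{Mar}, like that of the earlier compactness theorem in \cite{ABC},
uses the localisation method \cite{DM}. An abstract $\Gamma$-limit is extracted and
compared with the Modica--Mortola limit. A fundamental estimate, proved with cut-off
functions, and the De Giorgi--Letta criterion show that it is a measure. The
representation theorems of \cite{AB,BFLM} then provide a density, and two further
arguments identify this density and study its measurability. More direct proofs are
available in homogenisation problems, where the limit density does not depend on $x$
and polyhedral interfaces suffice for the upper bound; see \cite{CFHP} and, for
partitions, \cite{BR}. That reduction relies on the continuity of the density, which
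may fail here.

In this paper we prove Marziani's theorem without any of the abstract results just
listed, and without the Modica--Mortola theorem. To pass from a phase field $u$ to a
phase field $v$ we use, instead of a convex combination, the function
\begin{equation}\label{intro:w}
w=(u\wedge\psi)\vee\big(v\wedge(1-\psi)\big)\vee(u\wedge v),
\end{equation}
where $\psi$ is a ramp of width $\e_k$. At each point $w$ equals $u$, $v$, $\psi$, or
$1-\psi$, so its energy density is known exactly, however irregular $f_k$ may be.
Averaging over the position of the ramp in a layer of width $\delta$ bounds the extra
energy by $C\delta^{-1}\int|u-v|$, with no other error term. This estimate does three
things. It compares the minimisation problems on nearby cubes, so that the
subsequence can be chosen by making countably many numerical sequences converge. It
gives the lower bound by blow-up. Finally, it gives the upper bound, by inserting
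almost minimisers in finitely many disjoint cubes that cover most of the interface.
Only textbook facts on measures, Sobolev functions, and $BV$ functions are needed.

Several of the ideas are borrowed. The blow-up argument is that of Fonseca and
M\"uller \cite{FM}. Covering by cubes that carry almost minimisers is the idea of the
global method for relaxation \cite{BFM,BFLM}; we apply it to $\F_k$ rather than to a
limit functional. The recovery of an integrand from minimum values goes back to
\cite{DMM}. Our gluing estimate is a diffuse version of the classical way of joining
two sets of finite perimeter along a level set of a distance function (cf.\ \cite{AB}).
Truncation by a profile is a familiar tool for scalar phase fields (see, e.g.,
\cite{CC}), and the minimum of two phase fields is used, together with cut-off
functions, in \cite{BMZ}. We are not aware of an earlier use of \eqref{intro:w} to
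obtain a fundamental estimate.

\subsection*{Outline of the paper}
Sections \ref{s:setting} and \ref{s:main} contain the setting and the statement. The
proof occupies Sections \ref{s:glue}--\ref{s:gamma}, which deal in turn with the
gluing estimate, the surface integrand, and the two $\Gamma$-convergence inequalities.
Section \ref{s:stoch} is an application: there we recover the stochastic and periodic
homogenisation theorems of \cite{Mar}.

\section{Setting of the problem and preliminaries}\label{s:setting}

\subsection{Notation}
\begin{enumerate}[label=(\alph*)]
\item $n\ge2$, and $\A$ is the family of bounded open subsets of $\R^n$ with Lipschitz
boundary. For $A\in\A$ we set $X(A):=\{u\in W^{1,p}(A)\colon 0\le u\le1\}$.
\item $\wedge$ and $\vee$ denote minimum and maximum, and $T(s):=(s\vee0)\wedge1$.
\item A \emph{cube} is an element $q=(x,R,\rho)$ of the separable metric space
$\Cub:=\R^n\times O(n)\times(0,+\infty)$. We also write $q$ for the open set
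$x+\rho R(-\frac12,\frac12)^n$. Its \emph{side} is $\rho$ and its \emph{normal} is
$Re_n$. For $t>0$, $tq:=(x,R,t\rho)$ is the concentric cube.
\item $\nu\mapsto R_\nu$ is a fixed Borel map from $\Sph$ to $O(n)$ with
$R_\nu e_n=\nu$, for instance the one used in \cite{Mar}, and
$Q^\nu_\rho(x):=(x,R_\nu,\rho)$.
\item $\uu\in C^1(\R;[0,1])$ is a fixed function, equal to $0$ on $(-\infty,-1)$ and
to $1$ on $(1,+\infty)$, and $(\e_k)\subset(0,1]$ tends to $0$. If $q$ has centre $x$
and normal $\nu$, then
\[
u_q(y):=\chi_{[0,+\infty)}\big((y-x)\cdot\nu\big),\qquad
\bar u_{q,k}(y):=\uu\big((y-x)\cdot\nu/\e_k\big)\qquad(y\in\R^n).
\]
\item For $u\in BV(A;\{0,1\})$, $S_u$ is the approximate discontinuity set and
$\nu_u$ is defined by $Du=\nu_u|Du|$.
\end{enumerate}

\subsection{Setting of the problem}
Fix $p>1$, $0<c_1\le c_2$, and a continuous $W\colon\R\to[0,+\infty)$ with
$\{W=0\}=\{0,1\}$. Let $\mathcal F$ be the class of Borel functions
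$f\colon\R^n\times\R\times\R^n\to[0,+\infty)$ such that
\begin{equation}\label{growth}
c_1\big(W(u)+|\xi|^p\big)\le f(x,u,\xi)\le c_2\big(W(u)+|\xi|^p\big)
\quad\text{for all }(x,u,\xi).
\end{equation}
Given $(f_k)\subset\mathcal F$, $u\in X(A)$, and a Borel set $B\subset A$, we put
\[
E_k(u):=\frac1{\e_k}f_k(\cdot,u,\e_k\nabla u),\qquad
\F_k(u,B):=\int_BE_k(u)\dd y,
\]
and we let $\F_k(u,A):=+\infty$ for $u\in L^1(A)\setminus X(A)$. The cell problems are
\begin{equation}\label{mk}
\m_k(q):=\inf\{\F_k(u,q)\colon u\in X(q),\ u=\bar u_{q,k}\text{ near }\partial q\},
\end{equation}
and the functions $u$ in \eqref{mk} are called \emph{competitors}. As in \cite{Mar},
\[
f'(x,\nu):=\limsup_{\rho\to0}\liminf_{k\to\infty}\frac{\m_k(Q^\nu_\rho(x))}{\rho^{n-1}},
\qquad
f''(x,\nu):=\limsup_{\rho\to0}\limsup_{k\to\infty}\frac{\m_k(Q^\nu_\rho(x))}{\rho^{n-1}}.
\]
Constants denoted by $C$ depend only on $n,p,c_2,W$, and $\uu$.

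\begin{remark}\label{r:basic}
(a) The gradients of two Sobolev functions agree a.e.\ where the functions agree.
Hence $E_k(u)=E_k(v)$ a.e.\ in $\{u=v\}$. Since $E_k(0)=E_k(1)=0$, it follows that
\begin{equation}\label{lip}
|\nabla u|\le\frac L{\e_k}\quad\Longrightarrow\quad
E_k(u)\le\frac{c_2(\max_{[0,1]}W+L^p)}{\e_k}\,\chi_{\{0<u<1\}}\quad\text{a.e.}
\end{equation}

(b) We have $\bar u_{q,k}=u_q$ outside a slab of width $2\e_k$. So, if $q$ has side
$\rho$, then \eqref{lip} gives $\m_k(q)\le C\rho^{n-1}$ and, for $2\e_k\le t\rho\le\rho$,
\begin{equation}\label{flat}
\F_k(\bar u_{q,k},q\setminus tq)\le C(1-t)\rho^{n-1},\qquad
\int_q|\bar u_{q,k}-u_q|\dd y\le2\e_k\rho^{n-1}.
\end{equation}

(c) Let $\Phi(s):=p(p-1)^{\frac{1-p}p}\int_0^sW(r)^{\frac{p-1}p}\dd r$ and
$c_p:=\Phi(1)$. By Young's inequality,
\begin{equation}\label{young}
E_k(u)\ge c_1|\nabla(\Phi\circ u)|\quad\text{a.e.}
\end{equation}
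\end{remark}

\subsection{Tools from measure theory}
Let $u\in BV(A;\{0,1\})$ and $\sigma:=|Du|$. By the theorems of De Giorgi and Federer
\cite[Theorems 3.59 and 3.61]{AFP}, $\sigma$ is the restriction of $\Hn$ to
$S_u\cap A$, and for $\sigma$-a.e.\ $x$ the cubes $q_\rho:=Q^{\nu_u(x)}_\rho(x)$ satisfy
\begin{equation}\label{dg}
\lim_{\rho\to0}\frac{\sigma(q_\rho)}{\rho^{n-1}}=1,\qquad
\lim_{\rho\to0}\frac1{\rho^n}\int_{q_\rho}|u-u_{q_\rho}|\dd y=0.
\end{equation}
Let $\mu$ be a finite positive Borel measure on $A$, and let $g\sigma$ be its
absolutely continuous part with respect to $\sigma$. Besicovitch's differentiation
theorem \cite[Theorem 2.22 and Corollary 2.23]{AFP} gives
$|\mu-g(x)\sigma|(B_r(x))=o(\sigma(B_r(x)))$ for $\sigma$-a.e.\ $x$. Since
$q_\rho\subset B_{n\rho}(x)\subset q_{2n\rho}$, and
$\overline{q_\rho}\subset q_{\lambda\rho}$ for every $\lambda>1$, we deduce from
\eqref{dg} that
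\begin{equation}\label{bes}
\lim_{\rho\to0}\frac{\mu(q_\rho)}{\rho^{n-1}}
=\lim_{\rho\to0}\frac{\mu(\overline{q_\rho})}{\rho^{n-1}}=g(x)
\quad\text{for $\sigma$-a.e.\ }x.
\end{equation}
We also use Vitali's covering theorem in the following form
\cite[Theorem 1.10]{Fal}. Suppose that each point of a Borel set $S$ lies in members
of arbitrarily small positive diameter of a given family of closed sets. Then there is
an at most countable disjoint subfamily $(V_i)$ such that either
$\sum_i(\diam V_i)^{n-1}=+\infty$ or $\Hn(S\setminus\bigcup_iV_i)=0$.

\section{Statement of the main result}\label{s:main}

The following is \cite[Theorem 3.1]{Mar}.

\begin{theorem}[$\Gamma$-convergence]\label{t:main}
Let $(f_k)\subset\mathcal F$. There is a subsequence, not relabelled, along which the
following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f'=f''=:f_\infty$ at every point of $\R^n\times\Sph$. The function $f_\infty$
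is Borel, and $c_1c_p\le f_\infty\le c_2c_p$.
\item For every $A\in\A$, $\F_k(\cdot,A)$ $\Gamma$-converges in $L^1(A)$ to
\[
\F_\infty(u,A):=\begin{cases}
\displaystyle\int_{S_u\cap A}f_\infty(x,\nu_u)\dd\Hn&\text{if }u\in BV(A;\{0,1\}),\\[4pt]
+\infty&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (i) is Proposition \ref{p:density}. Part (ii) consists of Propositions
\ref{p:liminf} and \ref{p:limsup}.

\section{The gluing estimate}\label{s:glue}

\begin{proposition}[Gluing]\label{p:glue}
Let $q$ be a cube of side $\rho$, let $t\in(0,1)$, and assume $4\e_k\le(1-t)\rho$. For
all $u,v\in X(q)$ there is $w\in X(q)$, equal to $u$ in $tq$ and to $v$ near
$\partial q$, such that
\[
\F_k(w,q)\le\F_k(u,q)+\F_k(v,q\setminus tq)
+\frac C{(1-t)\rho}\int_{q\setminus tq}|u-v|\dd y.
\]
\end{proposition}

\begin{proof}
Fix Borel representatives of $u$ and $v$, and put $\delta:=(1-t)\rho/4\ge\e_k$. For
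$s\in(0,\delta)$ define
\[
\psi_s(y):=T\Big(\frac{\dist(y,\partial q)-s}{\e_k}\Big),\qquad
w_s:=(u\wedge\psi_s)\vee\big(v\wedge(1-\psi_s)\big)\vee(u\wedge v)\in X(q).
\]
In $tq$ we have $\psi_s=1$, hence $w_s=u$. Near $\partial q$ we have $\psi_s=0$, hence
$w_s=v$.

Let $Z_s:=\{w_s\ne u\}\cap\{w_s\ne v\}\subset q\setminus tq$. If $v(y)\le u(y)$, then
$w_s(y)$ is the projection of $\psi_s(y)$ onto $[v(y),u(y)]$. Thus $y\in Z_s$ exactly
when $v(y)<\psi_s(y)<u(y)$, and then $w_s(y)=\psi_s(y)$. If $u(y)\le v(y)$, the same
holds with $u,v$ exchanged and with $1-\psi_s$ in place of $\psi_s$. Now
$s\mapsto\psi_s(y)$ has slope $-1/\e_k$ as long as it lies in $(0,1)$. In both cases,
therefore, $\{s\colon y\in Z_s\}$ has length at most $\e_k|u(y)-v(y)|$. By Fubini's
theorem there is $s\in(0,\delta)$ with
\[
\Ln(Z_s)\le\frac{\e_k}\delta\int_{q\setminus tq}|u-v|\dd y.
\]
On the other hand, Remark \ref{r:basic}(a) and $|\nabla\psi_s|\le1/\e_k$ give
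\[
E_k(w_s)\le E_k(u)+E_k(v)\chi_{q\setminus tq}+\frac C{\e_k}\chi_{Z_s}
\quad\text{a.e.\ in }q.
\]
Integrating, we see that $w:=w_s$ has the required properties.
\end{proof}

We measure how far $v$ is from a flat interface near $\partial q$ by
\[
\Delta_t(v,q):=(1-t)\rho^{n-1}+\frac1{(1-t)\rho}\int_{q\setminus tq}|v-u_q|\dd y.
\]
This quantity is continuous with respect to $v\in L^1(q)$.

\begin{corollary}\label{c:glue}
Let $q$ be a cube of side $\rho$, let $t\in(\frac12,1)$, and assume
$4\e_k\le(1-t)^2\rho$. For every $v\in X(q)$ we have
\begin{equation}\label{lower}
\m_k(q)\le\F_k(v,q)+C\Delta_t(v,q),
\end{equation}
and there is $w\in X(q)$, equal to $v$ near $\partial q$, such that
\begin{equation}\label{upper}
\F_k(w,q)\le\m_k(tq)+\F_k(v,q\setminus tq)+C\Delta_t(v,q).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{flat} and the assumption on $\e_k$,
\[
\F_k(\bar u_{q,k},q\setminus tq)
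+\frac1{(1-t)\rho}\int_{q\setminus tq}|v-\bar u_{q,k}|\dd y\le C\Delta_t(v,q).
\]
Hence Proposition \ref{p:glue}, applied to the pair $(v,\bar u_{q,k})$, gives
\eqref{lower}. For \eqref{upper}, take a competitor $u$ for $\m_k(tq)$ with
$\F_k(u,tq)\le\m_k(tq)+(1-t)\rho^{n-1}$, extend it to $q$ by $\bar u_{q,k}$, and apply
Proposition \ref{p:glue} to the pair $(u,v)$.
\end{proof}

The next consequence takes the place of \cite[Lemmas 6.1, A.1, and A.2]{Mar}.

\begin{lemma}[Nearby cubes]\label{l:near}
Let $q_0$ be a cube of side $\rho_0$ and let $t\in(\frac12,1)$. There are open
neighbourhoods $N$ of $q_0$ and $N'$ of $tq_0$ in $\Cub$, and $\bar\e>0$, all
independent of $(f_k)$ and $(\e_k)$, such that
\[
\m_k(q)\le\m_k(q')+C(1-t)\rho_0^{n-1}
\quad\text{whenever }q\in N,\ q'\in N',\ \e_k\le\bar\e.
\]
\end{lemma}

\begin{proof}
Put $s:=\sqrt t$. As $(q,q',\e_k)\to(q_0,tq_0,0)$, both $u_q$ and $\bar u_{q',k}$ tend
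to $u_{q_0}$ in $L^1_{\rm loc}(\R^n)$. So, if $N$, $N'$, and $\bar\e$ are small enough,
\[
q'\subset sq,\qquad q\subset t^{-2}q',\qquad
\Delta_s(\bar u_{q',k},q)\le C(1-t)\rho_0^{n-1}.
\]
Extend a competitor $v$ for $\m_k(q')$ by $\bar u_{q',k}$. For $\bar\e$ small,
\eqref{lower} with $s$ in place of $t$, followed by \eqref{flat}, gives
\begin{align*}
\m_k(q)&\le\F_k(v,q')+\F_k(\bar u_{q',k},t^{-2}q'\setminus q')
+C\Delta_s(\bar u_{q',k},q)\\
&\le\F_k(v,q')+C(1-t)\rho_0^{n-1}.
\end{align*}
It remains to take the infimum over $v$.
\end{proof}

\section{The surface integrand}\label{s:density}

Fix a countable dense set $D\subset\Cub$. For each $q$ the sequence $(\m_k(q))$ is
bounded. By a diagonal argument we pass to a subsequence such that
\[
\m(q):=\lim_{k\to\infty}\m_k(q)\quad\text{exists for every }q\in D.
\]
This is the subsequence of Theorem \ref{t:main}. We keep it until the end of Section
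\ref{s:gamma}.

\begin{proposition}\label{p:density}
The functions $f'$ and $f''$ coincide everywhere with a Borel function $f_\infty$, and
$c_1c_p\le f_\infty\le c_2c_p$.
\end{proposition}

\begin{proof}
We treat the cell formula and the bounds separately.

\step1{equality and measurability}
For $q\in\Cub$ let $\m_*(q):=\sup_N\inf_{D\cap N}\m$, where $N$ ranges over the open
neighbourhoods of $q$, and set
\[
f_\infty(x,\nu):=\limsup_{\rho\to0}\rho^{1-n}\m_*(x,R_\nu,\rho).
\]
The function $\m_*$ is lower semicontinuous. Hence so is
$(x,R)\mapsto\sup_{\rho<1/j}\rho^{1-n}\m_*(x,R,\rho)$ for each $j\in\N$, and
$f_\infty$ is Borel.

Let $q=Q^\nu_\rho(x)$ and $t\in(\frac12,1)$. We use Lemma \ref{l:near} with $q_0=q$ to
compare $q$ with the cubes of $D\cap N'$, and the cubes of $D\cap N$ with $tq$. This
gives
\begin{align*}
\limsup_k\m_k(q)&\le\m_*(tq)+C(1-t)\rho^{n-1},\\
\m_*(q)&\le\liminf_k\m_k(tq)+C(1-t)\rho^{n-1}.
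\end{align*}
Divide by $\rho^{n-1}$, take the upper limit as $\rho\to0$, and let $t\to1$. We obtain
$f''\le f_\infty\le f'$, while $f'\le f''$ by definition.

\step2{bounds}
Let $q=Q^\nu_\rho(x)$ and $2\e_k<\rho$. If $u$ is a competitor, then $\Phi\circ u$
passes from $0$ to $c_p$ along almost every segment crossing $q$ in the direction
$\nu$. So \eqref{young} gives $\m_k(q)\ge c_1c_p\rho^{n-1}$, and $f_\infty\ge c_1c_p$.

For $\eta>0$ let $\gamma$ be the inverse of
$[0,1]\ni s\mapsto\int_0^s\big(\frac{p-1}{W(r)+\eta}\big)^{1/p}\dd r$, extended by $0$
and $1$ to a Lipschitz function on $\R$. Where $0<\gamma<1$ we have
$W(\gamma)+\eta=(p-1)(\gamma')^p$, and therefore
\[
\int_\R\big(W(\gamma)+(\gamma')^p\big)\dd r\le p\int_\R(\gamma')^p\dd r
=p(p-1)^{\frac{1-p}p}\int_0^1(W+\eta)^{\frac{p-1}p}\dd s=:c_{p,\eta}.
\]
The functions $y\mapsto\gamma((y-x)\cdot\nu/\e_k)$ tend to $u_q$ in $L^1(q)$. Using
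them in \eqref{lower} we find
$\limsup_k\m_k(q)\le(c_2c_{p,\eta}+C(1-t))\rho^{n-1}$. Letting $t\to1$ and $\eta\to0$
gives $f_\infty\le c_2c_p$.
\end{proof}

\section{$\Gamma$-convergence}\label{s:gamma}

Throughout this section $A\in\A$ is fixed.

\begin{proposition}[Lower bound]\label{p:liminf}
If $u_k\to u$ in $L^1(A)$, then $\F_\infty(u,A)\le\liminf_k\F_k(u_k,A)$.
\end{proposition}

\begin{proof}
We may assume that the lower limit $\ell$ is finite. Choose $(k_j)$ such that the
energies $\F_{k_j}(u_{k_j},A)$ are finite and tend to $\ell$, and the measures
$E_{k_j}(u_{k_j})\Ln$ converge weakly$^*$ in $A$ to a measure $\mu$. Then
$\mu(A)\le\ell$. By \eqref{growth}, $\int_AW(u_{k_j})\dd y\to0$, so $u\in\{0,1\}$ a.e.
Hence $\Phi\circ u_{k_j}\to c_pu$ in $L^1(A)$, and \eqref{young} shows that
$u\in BV(A;\{0,1\})$.

Let $\sigma:=|Du|$, let $x$ satisfy \eqref{dg} and \eqref{bes}, and let
$t\in(\frac12,1)$. If $\overline{q_\rho}\subset A$, then \eqref{lower} with
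$v=u_{k_j}$ yields
\[
\liminf_k\m_k(q_\rho)\le\mu(\overline{q_\rho})+C\Delta_t(u,q_\rho).
\]
By \eqref{dg}, $\rho^{1-n}\Delta_t(u,q_\rho)\to1-t$. Dividing by $\rho^{n-1}$ and
letting $\rho\to0$, and then $t\to1$, we get
$f_\infty(x,\nu_u(x))=f'(x,\nu_u(x))\le g(x)$. Thus
$\F_\infty(u,A)\le\int_Ag\dd\sigma\le\mu(A)\le\ell$.
\end{proof}

\begin{proposition}[Upper bound]\label{p:limsup}
For every $u\in BV(A;\{0,1\})$ there are $u_k\to u$ in $L^1(A)$ with
$\limsup_k\F_k(u_k,A)\le\F_\infty(u,A)$.
\end{proposition}

\begin{proof}
Consider the finite measures $\sigma:=|Du|$ and $\mu:=f_\infty(\cdot,\nu_u)\sigma$ on
$A$. We first approximate $u$ with the right energy up to a constant factor, and then
improve the approximation in small cubes.

\step1{a rough approximation}
We construct $v_k\in X(A)$ such that $v_k\to u$ in $L^1(A)$ and
\begin{equation}\label{rough}
\limsup_k\F_k(v_k,B)\le C\sigma(\overline B\cap A)
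\quad\text{for every Borel set }B\subset A.
\end{equation}
Since $\partial A$ is Lipschitz, $u$ has an extension $\tilde u\in BV(\R^n)$ with
$|D\tilde u|(\partial A)=0$ \cite[Proposition 3.21]{AFP}. By truncation we may take
$0\le\tilde u\le1$. Let $z_k$ be the standard mollification of $\tilde u$ at scale
$\e_k$, and set $v_k:=T(3z_k-1)$. Then $|\nabla v_k|\le C/\e_k$. In $A$, where
$u\in\{0,1\}$, both $|v_k-u|$ and $\chi_{\{0<v_k<1\}}$ are at most $3|z_k-u|$. So
$v_k\to u$ in $L^1(A)$. Moreover, by \eqref{lip} and the usual estimate for translates
of a $BV$ function,
\[
\F_k(v_k,B)\le\frac C{\e_k}\int_B|z_k-\tilde u|\dd y
\le C|D\tilde u|\big(\{\dist(\cdot,B)\le\e_k\}\big).
\]
The right-hand side tends to $C|D\tilde u|(\overline B)=C\sigma(\overline B\cap A)$.

\step2{choice of the cubes}
Fix $t\in(\frac12,1)$. By \eqref{dg}, \eqref{bes}, and $f_\infty=f''$, for
$\sigma$-a.e.\ $x$ we have
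\begin{gather*}
\limsup_{\rho\to0}\rho^{1-n}\Big(\limsup_k\m_k(tq_\rho)-\mu(q_\rho)\Big)
=(t^{n-1}-1)f_\infty(x,\nu_u(x))<0,\\
\lim_{\rho\to0}\rho^{1-n}\Big(\Delta_t(u,q_\rho)
+\sigma(\overline{q_\rho}\setminus tq_\rho)\Big)=(1-t)+(1-t^{n-1})\le n(1-t).
\end{gather*}
Hence, for all small $\rho$, the cube $q=q_\rho$ satisfies $\overline q\subset A$,
$\rho\le1-t$, $\rho^{n-1}\le2\sigma(q)$, and
\begin{equation}\label{good}
\limsup_k\m_k(tq)\le\mu(q),\qquad
\Delta_t(u,q)+\sigma(\overline q\setminus tq)\le2n(1-t)\sigma(q).
\end{equation}
The sides of any disjoint family of such cubes satisfy
$\sum_i\rho_i^{n-1}\le2\sigma(A)<+\infty$. Vitali's theorem therefore provides
finitely many of them, $q_1,\dots,q_J$, with disjoint closures and with
$\sigma(A\setminus\bigcup_i\overline{q_i})\le1-t$.

\step3{the recovery sequence}
For $k$ large define $u_k\in X(A)$ as follows. Outside $\bigcup_iq_i$ let $u_k:=v_k$.
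In $q_i$ let $u_k$ be the function $w$ of \eqref{upper} for $v=v_k$. Then
\[
\F_k(u_k,A)\le\sum_i\m_k(tq_i)+\F_k\Big(v_k,A\setminus\bigcup_itq_i\Big)
+C\sum_i\Delta_t(v_k,q_i).
\]
The set $A\setminus\bigcup_itq_i$ is closed in $A$, and its $\sigma$-measure is at most
$1-t+\sum_i\sigma(\overline{q_i}\setminus tq_i)$. So \eqref{rough} and \eqref{good} give
\[
\limsup_k\F_k(u_k,A)\le\mu(A)+C(1-t)(1+\sigma(A)).
\]
In addition,
\[
\limsup_k\|u_k-u\|_{L^1(A)}\le\sum_i\rho_i^n\le2(1-t)\sigma(A).
\]
Since $\mu(A)=\F_\infty(u,A)$, a diagonal argument as $t\to1$ gives the required
sequence.
\end{proof}

The proof of Theorem \ref{t:main} is now complete.

\begin{remark}
Apart from the value of the constant $c_2c_p$, the upper bound in \eqref{growth} was
used only through Remark \ref{r:basic}(a). It may thus be replaced by two weaker
conditions: $f_k(x,0,0)=f_k(x,1,0)=0$, and the $f_k$ are uniformly bounded on
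$\R^n\times[0,1]\times\{|\xi|\le L\}$ for each $L$. Theorem \ref{t:main} then holds
with another finite constant in place of $c_2c_p$.
\end{remark}

\section{Stochastic homogenisation}\label{s:stoch}

Let $(\Omega,\T,P)$ be a complete probability space with a group $(\tau_z)_{z\in\Z^n}$
of measurable $P$-preserving maps. Let $f(\om,x,u,\xi)$ be measurable for the product
of $\T$ and the Borel $\sigma$-algebra, with $f(\om,\cdot,\cdot,\cdot)\in\mathcal F$
for all $\om$. Assume that $f$ is stationary, that is,
\[
f(\om,x+z,u,\xi)=f(\tau_z\om,x,u,\xi)\quad\text{for }z\in\Z^n,\ u\in[0,1].
\]
We write $\F_k(\om)$ for the functionals with integrands $f(\om,x/\e_k,u,\xi)$, and
$\m_\om(q)$ for the infimum \eqref{mk} with integrand $f(\om,\cdot,\cdot,\cdot)$ and
$\e_k=1$.

The next result is \cite[Theorem 7.4]{Mar}, without the lower semicontinuity in
$(u,\xi)$ assumed there. When $\Omega$ is a single point it reduces to the periodic
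result \cite[Theorem 8.1]{Mar}.

\begin{theorem}[Stochastic homogenisation]
There are a jointly measurable $\fhom\colon\Omega\times\Sph\to[0,+\infty)$ and
$\Omega'\in\T$ with $P(\Omega')=1$ such that, for every $\om\in\Omega'$,
\begin{equation}\label{hom}
\lim_{r\to\infty}r^{1-n}\m_\om(Q^\nu_r(rx))=\fhom(\om,\nu)
\quad\text{for all }x\in\R^n,\ \nu\in\Sph,
\end{equation}
and Theorem \ref{t:main} holds for the whole sequence $\F_k(\om)$ with
$f_\infty(x,\nu)=\fhom(\om,\nu)$. If the group is ergodic, then almost surely, for all
$\nu$,
\[
\fhom(\om,\nu)=\lim_{r\to\infty}r^{1-n}\int_\Omega\m_{\om'}(Q^\nu_r(0))\dd P(\om').
\]
\end{theorem}

\begin{proof}
The probabilistic scheme is that of \cite{ACR,CDMSZ}, also followed in \cite{Mar}. All
changes of centre and orientation are handled by Lemma \ref{l:near}. For
$q=(x,R,\rho)$ and $r\ge1$ put
\begin{gather*}
M_r(\om,q):=r^{1-n}\m_\om(rx,R,r\rho),\\
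a_r(\om,R):=r^{1-n}\m_\om(0,R,r),\qquad h(\om,R):=\limsup_{r\to\infty}a_r(\om,R).
\end{gather*}
By a change of variables, $M_r(\om,q)$ is the value $\m_k(q)$ for $\F_k(\om)$ with
$\e_k=1/r$. So Lemma \ref{l:near} applies to $M_r(\om,\cdot)$ for $r\ge1/\bar\e$. By
stationarity,
\begin{equation}\label{shift}
M_r\big(\om,(z/r,R,\rho)\big)=\rho^{n-1}a_{r\rho}(\tau_z\om,R)\quad\text{for }z\in\Z^n.
\end{equation}
Extending competitors by their boundary datum and using \eqref{flat}, we also get
\begin{equation}\label{mono}
a_s\le a_r+C(1-r/s)\quad\text{for }2\le r\le s.
\end{equation}
Hence the upper limit, the convergence, and the uniform convergence of $a_r$ can all be
tested along an arithmetic progression.

\step1{properties of $h$}
For $U\in\A$ the map $(\om,u)\mapsto\int_Uf(\om,y,u,\nabla u)\dd y$ is jointly
measurable on $\Omega\times W^{1,p}(U)$. This is clear for integrands
$\chi_G(\om)\varphi(y,u,\xi)$ with $G\in\T$ and $\varphi$ bounded and continuous. It
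extends to all nonnegative measurable integrands by the monotone class theorem. The
functions of $X(U)$ that agree with a given datum near $\partial U$ form a countable
union of closed sets. Since $\T$ is complete and $W^{1,p}(U)$ is Polish, the projection
onto $\Omega$ of a jointly measurable set belongs to $\T$ \cite[Theorem III.23]{CV}.
Thus the infimum of the energy over these functions is measurable in $\om$. In
particular, $a_r(\cdot,R)$ and $h(\cdot,R)$ are measurable.

Next apply Lemma \ref{l:near} with $q_0=(0,R,1)$, $q=(z/r,R',1)$, and $q'=(0,R'',t)$.
By \eqref{shift},
\[
h(\tau_z\om,R')\le h(\om,R'')+C(1-t)
\]
for all $R',R''$ in a neighbourhood of $R$ depending on $t$. Hence $h(\om,\cdot)$ is
continuous, $h$ is jointly measurable, and $h(\tau_z\om,R)=h(\om,R)$ for all
$z,\om,R$. We set $\fhom(\om,\nu):=h(\om,R_\nu)$.

\step2{cubes centred at the origin}
Let $R\in O(n)$ be rational, and let $L\ge3$ be an integer such that $LR$ has integer
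entries. Given a half-open box $I\subset\R^{n-1}$ with integer vertices and longest
side $\ell$, put $U_I:=LR\big(\operatorname{int}I\times(-\frac\ell2,\frac\ell2)\big)$.
Let $\lambda(\om,I)$ be the infimum of $\int_{U_I}f(\om,y,u,\nabla u)\dd y$ among the
$u\in X(U_I)$ equal to $\uu(y\cdot Re_n)$ near $\partial U_I$. Then $\lambda(\cdot,I)$
is measurable, and
\[
0\le\lambda(\om,I)\le CL^{n-1}\mathcal L^{n-1}(I),\qquad
\lambda(\om,I+z')=\lambda(\tau_{LR(z',0)}\om,I)\quad(z'\in\Z^{n-1}).
\]
If $I$ is a finite disjoint union of such boxes $I_i$, then
$\lambda(\om,I)\le\sum_i\lambda(\om,I_i)$. Indeed, admissible functions on the
$U_{I_i}$ can be extended by the boundary datum, which has no energy in
$U_I\setminus\bigcup_iU_{I_i}$ because $L>2$.

For a process with these properties the subadditive ergodic theorem
\cite[Theorem 2.4]{AK} states that $(2j)^{1-n}\lambda(\om,[-j,j)^{n-1})$ converges
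almost surely as $j\to\infty$. This quantity equals $L^{n-1}a_{2Lj}(\om,R)$. By
\eqref{mono}, $a_r(\cdot,R)\to h(\cdot,R)$ almost surely.

\step3{arbitrary cubes}
By Egorov's theorem and \eqref{mono}, for each rational $R$ almost all of $\Omega$ is
covered by countably many sets $G\in\T$ on which $a_r(\cdot,R)\to h(\cdot,R)$
uniformly. By Birkhoff's theorem, for a.e.\ $\om\in G$ and every $z\in\Z^n$ the set
$\{j\in\N\colon\tau_{jz}\om\in G\}$ has a positive density, because conditional
expectations of $\chi_G$ are positive a.e.\ on $G$. Let $\Omega'$ be the complement of
the countably many null sets met in this way, and fix $\om\in\Omega'$. The function
$H(x,R,\rho):=\rho^{n-1}h(\om,R)$ is continuous on $\Cub$.

Consider $q=(sz,R,\rho)$ with $s>0$, $z\in\Z^n$, and $R$ rational. Such cubes are dense
in $\Cub$: every orthogonal matrix is a product of reflections, and every reflection is
a limit of rational ones. Let $G\ni\om$ be one of the sets associated with $R$. The
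existence of a positive density gives integers $j(r)$ with $j(r)/r\to s$ and
$\tau_{j(r)z}\om\in G$. The cubes $q^r:=(j(r)z/r,R,\rho)$ tend to $q$. By
\eqref{shift}, the uniform convergence on $G$, and the invariance of $h$, we have
$M_r(\om,q^r)\to H(q)$.

Now let $q$ be any cube, of side $\rho$. By Lemma \ref{l:near} we can compare it with
the moving cubes just constructed, taken near $tq$ and near $t^{-1}q$. Since $H$ is
continuous, this yields
\begin{align*}
\limsup_{r\to\infty}M_r(\om,q)&\le H(tq)+C(1-t)\rho^{n-1},\\
\liminf_{r\to\infty}M_r(\om,q)&\ge H(t^{-1}q)-C(1-t)\rho^{n-1}.
\end{align*}
Letting $t\to1$ we conclude that $M_r(\om,q)\to H(q)$.

\step4{conclusion}
The case $q=Q^\nu_1(x)$ is \eqref{hom}. Taking $r=1/\e_k$ we see that
$f'=f''=\fhom(\om,\cdot)$ along every subsequence. Theorem \ref{t:main} and the Urysohn
property of $\Gamma$-convergence \cite[Proposition 8.3]{DM} then give the convergence
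of the whole sequence. In the ergodic case the invariant functions $h(\cdot,R)$ with $R$
rational are constant outside a single null set, and by continuity the same is true for
all $R$. The formula for $\fhom$ follows by dominated convergence.
\end{proof}

\end{document}
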